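\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\tran}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\title[Deterministic equivalents for every entry law]{Non-Hermitian random matrices with a variance profile: deterministic equivalents for every entry law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_n=(n^{-1/2}\sigma_{ij}X_{ij})$, where the $\sigma_{ij}\ge0$ are deterministic and the $X_{ij}$ are i.i.d., centered and of unit variance. We prove that the empirical spectral distribution of $Y_n$ is almost surely asymptotic to the measure given by the Master Equations of Cook, Hachem, Najim and Renfrew, provided that the $\sigma_{ij}^2$ have bounded average and $\max\sigma_{ij}^2=o(\log n)$. No irreducibility, admissibility, density or higher moment is assumed. The threshold $o(\log n)$ is optimal for every entry law that has an atom. For doubly stochastic profiles and entries with $2+\eta$ moments, we obtain the circular law up to a polynomial degree of sparsity. The main new tool is a bound on the smallest singular value of $Y_n-z$ that holds for all profiles and discrete entries, and is proved by considering many nearby shifts at once.
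\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a complex $n\times n$ matrix, its \emph{empirical spectral distribution} (ESD) is the measure that puts mass $1/n$ on each eigenvalue, repeated according to algebraic multiplicity. The basic theorem on non-Hermitian ESDs was obtained in its final form by Tao and Vu \cite{TV}, following work of Ginibre, Girko, Bai and others (see \cite{BC}).

\begin{theo}[Circular law]
If the entries of $X_n$ are independent copies of a centered variable of unit variance, then the ESD of $n^{-1/2}X_n$ converges almost surely to the uniform law $\mu_{\rm circ}$ on the unit disk.
\end{theo}

Only two moments are needed here, and the entries may well be random signs. We ask how far this remains true when each entry is multiplied by a deterministic standard deviation $\sigma_{ij}$, possibly zero.

Cook, Hachem, Najim and Renfrew \cite{CHNR} constructed deterministic equivalents for the ESD of this model. Their theorem \cite[Theorem 2.3]{CHNR} gives convergence in probability under four hypotheses: bounded $\sigma_{ij}$, a bounded moment of order $4+\varepsilon$, irreducibility of the profile, and \emph{admissibility}. The last is a uniform bound on the solutions of a regularized system of equations, which they verify for instance for symmetric and for robustly irreducible profiles. They ask whether the connectivity hypothesis can be weakened, whether the convergence is almost sure, and whether sparser profiles can be treated. For profiles bounded above and below, Alt, Erd\H os and Kr\"uger \cite{AEK} proved a local law, and Jain and Silwal \cite{JS} proved universality under a second moment condition. Band and doubly stochastic profiles were studied in \cite{JJLO,Tik,Han1,Han2}.

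The strongest result for general profiles is due to Han and Song \cite[Theorem 1.3]{HS}. They obtain deterministic equivalents whenever the $\sigma_{ij}^2$ have bounded average and $\max\sigma_{ij}^2=o(n)$, provided that the entry law satisfies the Dini condition
\begin{equation}\label{dini}
\int_0^1\sup_{w\in\C}\PP(|X_{11}-w|\le r)\,\frac{dr}r<\infty .
\end{equation}
Their convergence is almost sure if the supremum is bounded by a power of $r$. Condition \eqref{dini} excludes every law with an atom. They also show that it cannot simply be dropped: for a three-point law and each $\alpha<1/3$, the circular law fails for some doubly stochastic profiles with $\max\sigma_{ij}^2\le n^{1-\alpha}$ \cite[Appendix B]{HS}. To our knowledge, the theorem of \cite{CHNR} has remained the best one for atomic laws on general profiles with zero entries. The sparse results that allow such laws \cite{JJLO,Han2} rely on band geometry.

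We determine the exact range in which no assumption on the entry law is needed. The deterministic equivalents are valid, almost surely, for all profiles of bounded average with $\max\sigma_{ij}^2=o(\log n)$. For each law with an atom and each $c>0$, they fail for some profiles with $\max\sigma_{ij}^2\le c\log n$. Doubly stochastic profiles behave better: for them we allow $\max\sigma_{ij}^2$ to be a small power of $n$.

\subsection{The model}

\begin{Def}\label{def:model}
For each $n$, let $V=V_n=(V_{ij})$ be a deterministic nonnegative $n\times n$ matrix, the \emph{variance profile}. Let $(X_{ij})_{i,j\le n}$ be independent complex random variables with $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. We set $Y=Y_n=(\sqrt{V_{ij}}\,X_{ij})$ and write $\mu_n^Y$ for its ESD.
\end{Def}

Thus $V_{ij}=\sigma_{ij}^2/n$. The law of $X_{ij}$ may depend on $i,j,n$, and the joint law of matrices of different sizes is arbitrary.

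\subsection{Master equations and deterministic equivalents}

Let $V$ be irreducible, with spectral radius $\rho(V)$. The Master Equations at radius $s>0$ are
\begin{equation}\label{ME}
q_i=\frac{(V^\tran q)_i}{s^2+(V\tilde q)_i(V^\tran q)_i},\qquad
\tilde q_i=\frac{(V\tilde q)_i}{s^2+(V\tilde q)_i(V^\tran q)_i},\qquad
\sum_iq_i=\sum_i\tilde q_i .
\end{equation}
By \cite[Theorem 2.2]{CHNR}, they have a unique positive solution if $s^2<\rho(V)$, and zero is their only nonnegative solution otherwise. This solution is continuous in $s$. The deterministic equivalent of \cite{CHNR} is the radial measure that gives mass
\begin{equation}\label{F}
F(s)=1-n^{-1}\langle q(s),V\tilde q(s)\rangle
\end{equation}
to the closed disk of radius $s$.

We use a description that makes sense for every $V$. For $u>0$ and $x\ge0$, put
\begin{equation}\label{ell}
\ell_u(x)=\max_{y\ge0}\{\log(u+xy)-y\}=
\begin{cases}\log u,&x\le u,\\ \log x-1+u/x,&x\ge u,\end{cases}
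\end{equation}
and
\begin{equation}\label{Psi}
\Psi_V(u)=\inf_{q\in(0,\infty)^n}\ \sum_{j=1}^n\ell_u\Big(\frac{(V^\tran q)_j}{q_j}\Big).
\end{equation}
The deterministic equivalent will be the measure with logarithmic potential $\Psi_V(|z|^2)/2n$.

\section{Presentation of the results}

\subsection{Notational preliminaries}

We write $M_{IJ}$ for a submatrix and $\Pi_I$ for a coordinate projection. The operator, Hilbert--Schmidt and trace norms are $\|M\|$, $\|M\|_\HS$ and $\|M\|_1$. Singular values are ordered as $s_1\ge s_2\ge\cdots$ and padded with zeros. Eigenvalues of Hermitian matrices are ordered as $\lambda_1\le\lambda_2\le\cdots$, and inequalities between such matrices are in the semidefinite sense. The symbol $\oint$ is an average over a circle, and $\mathcal L_\mu(z)=\int\log|z-w|\,\mu(dw)$. As in \cite{CHNR}, $\mu_n\sim\nu_n$ means that $\int f\,d\mu_n-\int f\,d\nu_n\to0$ for all $f\in C_c(\C)$.

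Throughout, $z\ne0$, $u=|z|^2$, $H=Y-z$, and $\eps$ is an upper bound for the $V_{ij}$. We put
\[
f_t=\log\det(HH^*+t^2),\qquad t\ge0 .
\]
Constants $C,c>0$ may depend on $z$ and on the data in the assumptions, and $n$ is taken large.

\subsubsection{Matchings}
Consider the bipartite multigraph on the rows and columns with two kinds of edges. A \emph{random edge} of weight $V_{ij}$ joins row $i$ to column $j$, and a \emph{shift edge} of weight $u$ joins row $i$ to column $i$. For a matching $\tau$, let $\wt(\tau)$ be the product of its edge weights, and set
\[
Z(y)=\sum_\tau\wt(\tau)\,y^{n-|\tau|}.
\]
In the expansion of a minor of $H$, distinct matchings involve distinct sets of random edges, so they are orthogonal. With the Cauchy--Binet formula, this gives
\begin{equation}\label{second}
\E\det(HH^*+y)=Z(y),\qquad \E|\det H|^2=Z(0)=\per(uI+V)\ge u^n .
\end{equation}
Expanding the permanent, we also have
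\begin{equation}\label{ones}
\per(uI+V+y\mathbf 1\mathbf 1^\tran)=\sum_\tau\wt(\tau)\,(n-|\tau|)!\;y^{n-|\tau|}.
\end{equation}

\subsubsection{Rows}
Let $t>0$. Let $h_i$ be row $i$ of $H$, and let $H^{(i)}$ be $H$ with this row deleted. Put
\[
P=t^2(H^*H+t^2)^{-1},\qquad P_i=t^2(H^{(i)*}H^{(i)}+t^2)^{-1},\qquad \zeta_i=t^2+h_iP_ih_i^* .
\]
The matrix $P_i$ is independent of $h_i$, and $P_i-P$ has rank at most one. Together with Schur's formula, this gives
\begin{equation}\label{rows}
\begin{gathered}
0\le P\le P_i\le I,\qquad \tr(P_i-P)\le1,\\
[(HH^*+t^2)^{-1}]_{ii}=\zeta_i^{-1},\qquad \det(HH^*+t^2)=\zeta_i\det(H^{(i)}H^{(i)*}+t^2).
\end{gathered}
\end{equation}
If $\xi=(X_{ij})_j$ is viewed as a column vector, then
\begin{equation}\label{zeta}
\zeta_i=t^2+\|A\xi+b\|^2,\qquad \|A\|^2\le\eps,\qquad \|A\|_\HS^2=\sum_jV_{ij}(P_i)_{jj},
\end{equation}
with $A$ and $b$ independent of $\xi$. The same notation applies to principal submatrices of $H$.

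We also use McDiarmid's inequality. If a function of at most $n$ independent rows changes by at most $d$ when one row is replaced, then each of its tails at distance $x$ from its mean is at most $\exp(-2x^2/(nd^2))$.

\subsection{Model assumptions}

\begin{enumerate}
\item[\bf B0] (Second moments). The variables $|X_{ij}|^2$ are uniformly integrable over all $i,j,n$.
\item[\bf B1] (Total variance). There is $C_0<\infty$ with $n^{-1}\sum_{i,j}V_{ij}\le C_0$ for all $n$.
\item[\bf B2] (Largest variance). $\max_{i,j}V_{ij}=o(\log n/n)$.
\end{enumerate}

Assumption {\bf B0} is automatic for copies of one variable. Assumption {\bf B1} guarantees tightness. The moment assumption of \cite{CHNR} implies {\bf B0}, and boundedness of the $\sigma_{ij}$ implies {\bf B1} and {\bf B2}.

\subsection{Statement of the results}

\begin{prop}[Deterministic equivalents]\label{prop:mu}
For every nonnegative $n\times n$ matrix $V$, there is a unique radial probability measure $\mu_V$ with $\mathcal L_{\mu_V}(z)=\Psi_V(|z|^2)/2n$ for all $z\ne0$. Moreover:
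\begin{enumerate}
\item If $V$ is irreducible, then $\mu_V$ is the measure defined by \eqref{ME}--\eqref{F}.
\item In general, $\Psi_V=\sum_S\Psi_{V_{SS}}$ and $\mu_V=\sum_S\frac{|S|}n\mu_{V_{SS}}$, where $S$ runs over the strongly connected components of the graph of $V$.
\item If $V$ is diagonally similar to $\rho$ times a doubly stochastic matrix, with $\rho>0$, then $\Psi_V(u)=n\ell_u(\rho)$ and $\mu_V$ is uniform on the disk of radius $\sqrt\rho$.
\end{enumerate}
\end{prop}

We write $\mu_n=\mu_{V_n}$.

\begin{theo}[Main result]\label{thm:main}
Assume {\bf B0}, {\bf B1} and {\bf B2}. Then $(\mu_n)$ is tight, and $\mu_n^Y\sim\mu_n$ almost surely.
\end{theo}

\begin{theo}[Optimality]\label{thm:sharp}
Let the $X_{ij}$ be copies of a variable that takes some value with probability $\alpha>0$, and let $c>0$. There are profiles with row and column sums at most $1$, and with $\max V_{ij}\le c\log n/n$ for large $n$, such that $\mu_n$ converges to the uniform law on the disk of radius $e^{-1/c}$ while
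\[
\liminf_n\mu_n^Y(\{0\})\ge\alpha^4/2\qquad\text{almost surely}.
\]
\end{theo}

\begin{rem}
Fix an entry law with an atom and a positive sequence $(\eps_n)$. By the two theorems, $\mu_n^Y\sim\mu_n$ holds for all profiles satisfying {\bf B1} and $\max V_{ij}\le\eps_n$ if and only if $\eps_n=o(\log n/n)$. This is so for convergence in probability as well as almost surely. Under \eqref{dini}, the condition $\eps_n\to0$ is enough \cite{HS}.
\end{rem}

\begin{theo}[Sparse doubly stochastic profiles]\label{thm:ds}
Suppose that $\sup_{i,j,n}\E|X_{ij}|^{2+\eta}<\infty$ for some $\eta\in(0,1/2]$. If $V_n$ is doubly stochastic and $\max V_{ij}\le n^{-1+\eta/250}$, then $\mu_n^Y\to\mu_{\rm circ}$ almost surely.
\end{theo}

Both positive results rest on the following estimate, which assumes nothing about the shape of the profile.

\begin{theo}[Smallest singular value]\label{thm:ssv}
Assume {\bf B0} and fix $a\in(0,1)$. Let $z$ be uniform on $\{a\le|z|\le1/a\}$ and independent of $Y$. For $n$ large in terms of $a$ and {\bf B0}, and every integer $m\ge\log n$ with $\max V_{ij}\le m/n$,
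\[
\PP\big(s_n(Y-z)\le e^{-m^{26}}\big)\le e^{-m^6}.
\]
\end{theo}

The bound of Cook \cite{Cook} used in \cite{CHNR} is polynomial and holds for each $z\ne0$. It requires bounded $\sigma_{ij}$ and $4+\varepsilon$ moments, and its failure probability is not summable. The bound of Tikhomirov \cite{Tik} allows sparse profiles but requires bounded densities.

\subsection{Outline of the proof}

It is enough to show that $f_0=\Psi_V(u)+o(n)$ for almost every $z$.

\subsubsection*{1. The regularized determinant}
Section \ref{sec:det} shows that $\log\per(uI+V)=\Psi_V(u)+o(n)$. By \eqref{second}, this bounds $f_0$ from above. Section \ref{sec:reg} proves the matching lower bound for $f_t$ with $t^2=\eps$.

These two sections adapt the second-moment method of Han and Song \cite{HS}. In particular, the following steps appear in their work: the comparison with the permanent, its evaluation by Gurvits' inequality and an entropy bound, and the combination of a fourth moment count with Paley--Zygmund and a row martingale. We give full proofs because we need versions that do not use \eqref{dini} and that have power-saving errors. A variational formula in the spirit of \eqref{Psi}, for matrix semicircles, is in \cite{Kar}.

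\subsubsection*{2. Intermediate singular values}
Section \ref{sec:wegner} replaces admissibility by an estimate that holds for all profiles satisfying {\bf B1} and {\bf B2}. Let $K=n\eps$. If $H$ has many approximate right null vectors, then at least $cn/K$ rows have substantial variance on their support. The approximate left null vectors are small on those rows, so they survive when the corresponding indices are removed. After $O(K)$ removals nothing is left. Hence the relevant scale for small singular values is $e^{-CK}$, and this is far above $t=\sqrt\eps$ when $K=o(\log n)$. Passing to principal submatrices is also the basis of \cite{Tik}.

\subsubsection*{3. The smallest singular value}
For a single null vector and discrete entries, elementary anti-concentration is too weak for this removal scheme. But for a random $z$, the resolvent entries hardly change in a tiny neighborhood of $z$. One very small singular value therefore produces many linearly independent approximate eigenvectors. A row that sees many of them is nearly orthogonal to all of them only with very small probability. Section \ref{sec:ssv} carries this out.

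\subsection{Open questions}

Theorem \ref{thm:ds} is not claimed to be sharp. Let $\alpha_*$ be the infimum of those $\alpha$ for which $\max V_{ij}\le n^{-\alpha}$ forces the circular law, for all doubly stochastic profiles and all bounded entry laws. With \cite{HS}, we obtain $1/3\le\alpha_*\le499/500$, and the value remains open. We also do not know the threshold in Theorem \ref{thm:main} for a given non-atomic law that violates \eqref{dini}.

\section{The deterministic equivalent and the permanent}\label{sec:det}

\subsection{Proof of Proposition \ref{prop:mu}}

Let $h(y)=y-1+e^{-y}$ for $y\ge0$, and $h(y)=0$ otherwise. This function is convex, nondecreasing and $C^1$, and $\ell_u(x)=\log u+h(\log(x/u))$. Put $x_j=(V^\tran q)_j/q_j$. Since $\log x_j$ is convex in $\log q$, the function $\Phi(u,q)=\sum_j\ell_u(x_j)$ is jointly convex in $(\log u,\log q)$. With $b_j=(1-u/x_j)_+$,
\begin{equation}\label{grad}
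\frac{\partial\Phi}{\partial\log u}=n-\sum_jb_j,\qquad
\frac{\partial\Phi}{\partial\log q_i}=\sum_{j:\,b_j>0}b_j\frac{q_iV_{ij}}{(V^\tran q)_j}-b_i .
\end{equation}

It follows that $\Psi_V$ is convex and nondecreasing in $\log u$. It equals $n\log u$ for large $u$. Its right derivative in $\log u$ at $u=s^2$, divided by $n$, is therefore the mass given to $\{|w|\le s\}$ by a radial probability measure $\mu_V$. Now $\mathcal L_{\mu_V}(z)=\int\log\max(|z|,|w|)\,\mu_V(dw)$ and $\Psi_V(|z|^2)/2n$ have the same derivative in $\log|z|$, and they agree for large $|z|$. So they are equal. Uniqueness holds because a potential determines its measure.

(1) If $u\ge\rho(V)$, a Perron vector of $V^\tran$ shows that $\Psi_V(u)=n\log u$. If $u=s^2<\rho(V)$, take the positive solution of \eqref{ME} and set $B_{ij}=q_iV_{ij}\tilde q_j$. Then $x_i=u+(V\tilde q)_i(V^\tran q)_i$, and
\begin{equation}\label{flow}
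\sum_jB_{ij}=\sum_jB_{ji}=b_i=1-u/x_i,\qquad q_i\tilde q_i=b_i/x_i .
\end{equation}
The second derivative in \eqref{grad} equals $\sum_jB_{ij}-b_i=0$. By convexity $q$ is a minimizer, so
\begin{equation}\label{value}
\Psi_V(u)=\sum_i(\log x_i-b_i).
\end{equation}
Moreover, $n-\sum_ib_i=nF(s)$ is a subgradient of $\Psi_V$ in $\log u$. Since $F$ is continuous, $nF(s)$ is the derivative.

(2) Deleting the entries between components decreases every $x_j$, so $\Psi_V\ge\sum_S\Psi_{V_{SS}}$. For the converse, number the components so that edges between them go from lower to higher numbers. Multiply $q$ by $R^l$ on the $l$th component and let $R\to\infty$.

(3) The function $\Psi_V$ is invariant under diagonal similarity. For $\rho$ times a doubly stochastic matrix, $q=\mathbf 1$ is a critical point by \eqref{grad}. Hence $\Psi_V(u)=n\ell_u(\rho)$, and the disk of radius $s$ has mass $\min(1,s^2/\rho)$. \qed

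\subsection{Comparison with the permanent}

The following bound of Br\'egman type is proved in Appendix \ref{app:bregman}.

\begin{lemma}\label{lem:bregman}
Let $0<\theta\le1/10$ and $x_1,\dots,x_n\ge0$. Let $p$ be a nonnegative matrix with entries at most $\theta^4$ and column sums at most $1$. Then, with an absolute constant $C$,
\[
\log\per\big(uI+p\diag(x_j)\big)\le\sum_j\ell_u(x_j)+Cn\sqrt\theta .
\]
\end{lemma}

\begin{prop}\label{prop:per}
We always have $\log\per(uI+V)\ge\Psi_V(u)$. If {\bf B1} holds and $\eps\to0$, then $\log\per(uI+V)=\Psi_V(u)+o(n)$.
\end{prop}

\begin{proof}
\emph{Lower bound.} Both sides are additive over components, and the inequality is clear if $u\ge\rho(V)$. So assume that $V$ is irreducible and $u<\rho(V)$. We use Gurvits' form of Schrijver's inequality \cite{Gur,GS}: for $A$ nonnegative and $\mathsf P$ doubly stochastic,
\[
\log\per A\ge\sum_{i,j}\mathsf P_{ij}\log\frac{A_{ij}}{\mathsf P_{ij}}+\sum_{i,j}(1-\mathsf P_{ij})\log(1-\mathsf P_{ij}).
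\]
Take $A=uI+V$ and $\mathsf P=B+\diag(1-b_i)$. Apply the log-sum inequality to the diagonal terms and use \eqref{flow}. The first sum is then at least
\[
\sum_i(1-b_i)\log x_i-\sum_{i,j}B_{ij}\log(q_i\tilde q_j)=\sum_i(\log x_i-b_i\log b_i).
\]
Since $y\log y$ has derivative at most $1$ on $(0,1]$, the $(i,j)$ term of the second sum is at least $-B_{ij}$ for $i\ne j$, and at least $b_i\log b_i-B_{ii}$ for $i=j$. Adding up gives the right side of \eqref{value}.

\emph{Upper bound.} Fix $\theta\in(0,1/10]$ and take any positive $q$. Put
\[
x_j=\max\big(u,(V^\tran q)_j/q_j\big),\qquad p_{ij}=\frac{q_iV_{ij}}{q_jx_j}.
\]
Then $p$ has column sums at most $1$, and $p\diag(x_j)$ is diagonally similar to $V$.

Call a random edge \emph{heavy} if $p_{ij}>\theta^4$. Each column has at most $\theta^{-4}$ heavy edges. Draw a perfect matching $\tau$ with probability $\wt(\tau)/Z(0)$, and let $N$ be its number of heavy edges. Letting the columns choose their edges independently, we get
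\[
\E\,\eps^{-N}\le u^{-n}\prod_j\Big(u+\sum_iV_{ij}+\theta^{-4}\Big)\le\Big(\frac{u+C_0+\theta^{-4}}u\Big)^n .
\]
By Jensen's inequality, $\E N=o(n)$, uniformly in $q$. Replacing each $p_{ij}$ by $\min(p_{ij},\theta^4)$ multiplies the permanent by at least $\E\,\theta^{4N}\ge\theta^{4\E N}=e^{-o(n)}$. Now apply Lemma \ref{lem:bregman}, take the infimum over $q$, and let $\theta\to0$.
\end{proof}

\section{Lower bounds for regularized determinants}\label{sec:reg}

We need one anti-concentration estimate. It is a variant of the distance lemma of Tao and Vu \cite{TV}, and is proved in Appendix \ref{app:dist}.

\begin{lemma}\label{lem:dist}
Let $\xi$ be a vector whose coordinates are distinct entries of $X$, and assume {\bf B0}. For all deterministic $A$ and $b$ with $\|A\|^2\le\eps$,
\[
\PP\big(\|A\xi+b\|<c\|A\|_\HS\big)\le C\exp\big(-c\|A\|_\HS^2/\eps\big).
\]
The constants depend only on {\bf B0}.
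\end{lemma}

\subsection{Comparison of moments}

Put $\mathcal D=\log\big(\E|\det H|^2/(\E|\det H|)^2\big)$. The union of two perfect matchings $\tau,\tau'$ consists of doubled edges and cycles. Let $\kappa(\tau,\tau')$ be the number of these components other than doubled shift edges, and set
\[
M(\lambda)=\sum_{\tau,\tau'\text{ perfect}}\wt(\tau)\wt(\tau')\lambda^{\kappa(\tau,\tau')}.
\]

\begin{lemma}\label{lem:moments}
For all $\lambda>0$, we have $M(\lambda)\le Z(\lambda\eps)^2$. Moreover, suppose that $0<\delta\le1/4$, $L\ge1/\delta$, $L^2\eps\le u$, and $\E|X_{ij}|^21_{\{|X_{ij}|>L\}}\le\delta$ for all $i,j$. Then
\[
\mathcal D\le\log\big(M(L^2)/Z(0)^2\big)+9\delta n .
\]
\end{lemma}

\begin{proof}
Each component counted by $\kappa$ contains a random edge. Delete one such edge, whose weight is at most $\eps$, from one matching that contains it. The component becomes a path, and both ends of this path are missed by that matching. So $(\tau,\tau')$ can be recovered from the resulting pair of matchings, which proves the first claim.

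For the second claim, enlarge the probability space. Let $\mathcal A_{ij}$ be the union of $\{|X_{ij}|>L\}$ and an independent event of probability $\delta$. Let $X'_{ij}$ equal $X_{ij}$ off $\mathcal A_{ij}$, and $\E[X_{ij}\mid\mathcal A_{ij}]$ on $\mathcal A_{ij}$. These variables are independent conditional expectations of the $X_{ij}$. They are centered, bounded by $L$, and have variance in $[1-2\delta,1]$.

Let $H'$ be the corresponding matrix. The determinant is affine in each entry, so $\det H'$ is a conditional expectation of $\det H$. By the inequalities of Jensen and H\"older,
\[
(\E|\det H|)^2\ge(\E|\det H'|)^2\ge\frac{(\E|\det H'|^2)^3}{\E|\det H'|^4}\ge\frac{(1-2\delta)^{3n}Z(0)^3}{\E|\det H'|^4}.
\]
It remains to prove that $\E|\det H'|^4\le M(L^2)$.

Expand the fourth moment over quadruples of perfect matchings. A term vanishes if some random edge is used exactly once. A random edge $e$ used $j\ge2$ times contributes at most $L^{j-2}V_e^{j/2}$ in modulus. Every vertex meets only one shift edge. So the multiplicities at a vertex are $(4)$, $(2,2)$ or $(3,1)$, and in the last case the edge used once is the shift edge. The components of the union are therefore of three kinds.
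\begin{itemize}
\item A single edge used four times contributes $u^2$ if it is a shift edge, and at most $L^2V_e^2$ otherwise.
\item A cycle with all multiplicities $2$ can be shared among the four matchings in $6$ ways. Each way contributes at most the product of the edge weights.
\item A cycle alternating between triple random edges and simple shift edges can be shared in $4$ ways. Each way again contributes at most the product of the edge weights, because $LV_e^{3/2}|z|\le V_eu$.
\end{itemize}
The same collections of edges and cycles index $M(L^2)$. There, a doubled shift edge contributes $u^2$, a doubled random edge contributes $L^2V_e^2$, and a cycle contributes $2L^2\ge10$ times the product of its weights.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
Assume {\bf B0}, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $t^2\ge\eps$ and $\beta=2$;
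\item[(b)] $V$ is doubly stochastic, $0<t\le1/2$ and $\beta=\log((2+u)/t^2)$.
\end{enumerate}
Then $\PP(|f_t-\E f_t|\ge\gamma n)\le2\exp(-c\gamma^2n/\beta^2)$ for all $0<\gamma\le1$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote expectation over row $i$. Put $\bar\zeta_i=\E_i\zeta_i$ and $\Delta_i=\log(\zeta_i/\bar\zeta_i)$. By \eqref{rows}, $f_t-\E_if_t=\Delta_i-\E_i\Delta_i$.

It suffices to prove that $\E_ie^{|\Delta_i|/\beta}\le C$. Indeed, the differences of the row-exposure martingale of $f_t$ are conditional expectations of $\Delta_i-\E_i\Delta_i$. Their conditional moment generating functions are then at most $e^{C\beta^2\lambda^2}$ for $|\lambda|\le c/\beta$, and Chernoff's bound concludes. Since $\E_ie^{\Delta_i}=1$ and $\beta\ge1$, we only need to bound $\E_ie^{-\Delta_i/\beta}$.

In case (b), $\zeta_i\ge t^2$ and $\bar\zeta_i\le2+u$, so $-\Delta_i\le\beta$.

In case (a), use \eqref{zeta} and put $h=\|A\|_\HS$. Then $\bar\zeta_i=t^2+h^2+\|b\|^2$. By Lemma \ref{lem:dist},
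\[
\E_i\zeta_i^{-1}\le\frac1{t^2+c^2h^2}+\frac C{t^2}e^{-ch^2/t^2}\le\frac C{t^2+h^2}.
\]
This is enough if $\|b\|^2\le t^2+h^2$. Otherwise $\bar\zeta_i\le2\|b\|^2$. The event $\{\|A\xi\|>\|b\|/2\}$ has probability at most $4h^2/\|b\|^2$, and outside it $\zeta_i\ge\bar\zeta_i/8$. By Cauchy--Schwarz,
\[
\E_i(\bar\zeta_i/\zeta_i)^{1/2}\le\sqrt8+\Big(\frac{C\|b\|^2}{t^2+h^2}\Big)^{1/2}\frac{2h}{\|b\|}\le C.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:reg}
Fix $z\ne0$. Almost surely $f_t\ge\log Z(0)-o(n)$, in each of the following settings:
\begin{enumerate}
\item[(a)] {\bf B0} and {\bf B1} hold, $\eps\to0$ and $t^2=\eps$;
\item[(b)] the hypotheses of Theorem \ref{thm:ds} hold, $m=\lceil n^{\eta/250}\rceil$ and $t=n^{-1}e^{-m^{26}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $f_t\ge f_0$, the Paley--Zygmund inequality applied to $|\det H|$ gives
\[
\PP\big(f_t\ge\log Z(0)-\mathcal D-\log4\big)\ge e^{-\mathcal D}/4 .
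\]
Let $\beta$ be as in Lemma \ref{lem:conc}. In both settings $\beta^2\le Cn^{1/2}$. Suppose that $\mathcal D=o(n/\beta^2)$. Then the last display and Lemma \ref{lem:conc} force $\E f_t\ge\log Z(0)-o(n)$, and the same lemma with Borel--Cantelli gives the claim. It remains to bound $\mathcal D$.

(a) Fix $\delta$ and choose $L$ by {\bf B0}. We have $M(1/\eps)\le Z(1)^2\le(1+u+C_0)^{2n}$ and $Z(0)\ge u^n$. By Jensen's inequality,
\[
\frac{M(L^2)}{Z(0)^2}\le\Big(\frac{M(1/\eps)}{Z(0)^2}\Big)^{2\log L/\log(1/\eps)}=e^{o(n)} .
\]
As $\delta$ is arbitrary, Lemma \ref{lem:moments} gives $\mathcal D=o(n)$.

(b) Take $\eps=m/n$, $\theta=\eps^{1/4}$, $L=1/\theta$ and $\delta=C\theta^\eta$. Then $M(L^2)\le Z(\theta^2)^2$. From \eqref{ones} and $(n\theta)^j\le j!\,e^{n\theta}$, we get
\[
Z(\theta^2)\le e^{n\theta}\per\big(uI+V+\theta\mathbf 1\mathbf 1^\tran/n\big).
\]
Apply Lemma \ref{lem:bregman} with $x_j=1+\theta$ and $p=(V+\theta\mathbf 1\mathbf 1^\tran/n)/(1+\theta)$. It gives $\log Z(\theta^2)\le n\ell_u(1)+Cn\sqrt\theta$. On the other hand, $\log Z(0)\ge n\ell_u(1)$ by Propositions \ref{prop:mu} and \ref{prop:per}. Hence $\mathcal D\le Cn\eps^{\eta/4}$. Finally $\beta^2\le Cm^{52}$, and $m^{52}(m/n)^{\eta/4}\to0$.
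\end{proof}

\section{A Wegner estimate for general profiles}\label{sec:wegner}

In this section $z\ne0$ is fixed, and {\bf B0} and {\bf B1} hold. We take $\eps=K/n$ with $4\le K\le\log n$, and put $W=1/\eps$.

\begin{prop}\label{prop:wegner}
There is $C_1\ge1$ such that, for $n$ large and every integer $k$ with $n^{3/4}\le k\le W$,
\[
\PP\Big(\lambda_{3k}(HH^*)\le(k/2W)^{C_1K}\Big)\le e^{-n^{1/3}} .
\]
\end{prop}

Fix $k$, and put $t_0=e^{-n^{1/4}}$ and $c_1=\min(1/2,u/16)$. For $S\subset[n]$, let $H_S=Y_{SS}-z$. Let $\widehat H_S=H_S\oplus I_{S^c}$, which is an $n\times n$ matrix, and define
\[
R_S=\widehat H_S\widehat H_S^*+t^2,\qquad
\Theta_S(t)=\E\sum_{l\le2k}\log\lambda_l(R_S)-k\log t^2 .
\]

\subsection{Removing a set of indices}

\begin{lemma}\label{lem:J}
Suppose that $t\ge t_0$, $t^2\le c_1k/n$ and $\E\tr(t^2R_S^{-1})\ge k$. Then there is a deterministic set $J\subset S$ with
\[
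|J|\ge c_1W,\qquad \E\sum_{i\in J}(R_S^{-1})_{ii}\le\frac{C|J|^3}{kW}.
\]
\end{lemma}

\begin{proof}
We use the notation of \eqref{rows} for $H_S$. Put $N=\E\tr P$, and $\gamma_i=\sum_{j\in S}V_{ij}\E P_{jj}$ for $i\in S$. Then $N\ge k-nt^2\ge k/2$ and $\gamma_i\le\eps N$.

Let $y_i=h_i+ze_i^\tran$ be row $i$ of $Y_{SS}$. Since $H_SPH_S^*\le t^2$, we have
\[
uP_{ii}\le2h_iPh_i^*+2y_iPy_i^*\le2t^2+2y_iP_iy_i^* .
\]
By independence and \eqref{rows}, $\E y_iP_iy_i^*\le\gamma_i+\eps$. Sum over $i$, and note that $n(t^2+\eps)\le2c_1k\le uN/4$. This yields
\begin{equation}\label{mass}
\sum_{i\in S}\gamma_i\ge uN/4\ge4c_1N .
\end{equation}

Suppose that the $l$th largest $\gamma_i$ were less than $c_1^2NW/l^2$ for every $l\ge c_1W$. The sum would then be at most $c_1N+2c_1N$, contradicting \eqref{mass}. So there is a set $J$ with $|J|\ge c_1W$ such that
\[
\gamma_i\ge\gamma:=\frac{c_1^2kW}{2|J|^2}\qquad\text{for all }i\in J.
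\]
Note that $\gamma\le K$ and $\gamma/\eps\ge ck/K^2$.

Fix $i\in J$. By \eqref{rows}, replacing a row changes $\sum_jV_{ij}P_{jj}$ by at most $\eps$. McDiarmid's inequality shows that this sum is at least $\gamma/2$, except with probability $\exp(-ck^2/(nK^4))\le e^{-n^{1/3}}$. The same is then true of the larger sum $\sum_jV_{ij}(P_i)_{jj}$, which does not depend on row $i$. By \eqref{zeta} and Lemma \ref{lem:dist}, $\zeta_i\ge c\gamma$ except with probability $2e^{-n^{1/3}}$. Therefore
\[
\E(R_S^{-1})_{ii}=\E\zeta_i^{-1}\le C/\gamma+2t_0^{-2}e^{-n^{1/3}}\le C/\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
In the situation of Lemma \ref{lem:J}, put $\omega(J)=W^{-1}\sum_{i\in J}(1+\sum_jV_{ij})$. Then
\[
\Theta_{S\setminus J}(t)\le\Theta_S(t)+Ck\,\omega(J)\log(2W/k).
\]
\end{lemma}

\begin{proof}
Let $S'=S\setminus J$ and $B=\Pi_J-\Pi_JY\Pi_{S'}$. Then $\widehat H_{S'}=\widehat H_S\Pi_{J^c}+B$. With $E=R_S^{-1/2}B$, it follows that
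\[
R_{S'}\le2R_S+2BB^*=2R_S^{1/2}(I+EE^*)R_S^{1/2}.
\]
Compress this inequality to the span of the $2k$ lowest eigenvectors of $R_S$ and take determinants. By Cauchy interlacing and the inequality of arithmetic and geometric means,
\[
\prod_{l\le2k}\frac{\lambda_l(R_{S'})}{\lambda_l(R_S)}\le2^{2k}\prod_{l\le2k}\big(1+s_l(E)^2\big)\le2^{2k}\Big(1+\frac{\|E\|_1}{2k}\Big)^{4k}.
\]
Since $B=\Pi_JB$, we have $\|E\|_1\le\|R_S^{-1/2}\Pi_J\|_\HS\|B\|_\HS$. Also $\E\|B\|_\HS^2\le W\omega(J)$ and $|J|\le W\omega(J)$. Cauchy--Schwarz and Lemma \ref{lem:J} give
\[
\E\|E\|_1/k\le C\omega(J)^2(W/k)^{3/2}.
\]
Take logarithms, apply Jensen's inequality, and use $\omega(J)\ge c_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:wegner}}

Since $\Theta_S(t)\ge k\log t^2$, the minimum $\Theta_S^*=\min_{t\ge t_0}\Theta_S(t)$ is attained, say at $t_S$. The derivative in $\log t^2$ is nonnegative there, so
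\[
\E\sum_{l\le2k}\frac{t_S^2}{\lambda_l(R_S)}\ge k .
\]
If $t_S^2>c_1k/n$, then $\Theta_S^*\ge k\log(c_1k/n)$. Otherwise the two lemmas give a nonempty $J\subset S$ with
\[
\Theta_{S\setminus J}^*\le\Theta_S^*+Ck\,\omega(J)\log(2W/k).
\]
Start from $S=[n]$ and iterate until the first alternative occurs. The removed sets are disjoint, so $\sum\omega(J)\le(1+C_0)K$ by {\bf B1}. As $n/k=KW/k$, we conclude that
\begin{equation}\label{Theta}
\Theta_{[n]}(t)\ge-k\Lambda\quad\text{for all }t\ge t_0,\qquad\text{where }\Lambda=C_2K\log(2W/k).
\end{equation}
The constant $C_2$ may be taken as large as we wish.

Take $t^2=e^{-4\Lambda}$, so that $t\ge t_0$. Since $2k\le n/2$, we have $\E\lambda_{2k}(HH^*)\le2\E\|H\|_\HS^2/n\le C$. If the event $\{\lambda_{2k}(HH^*)\le t^2\}$ had probability at least $3/4$, we would get
\[
\Theta_{[n]}(t)\le2k\big(\tfrac34\log t^2+C\big)-k\log t^2=-2k\Lambda+2Ck .
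\]
This contradicts \eqref{Theta} when $C_2$ is large.

Hence the number $\mathcal N$ of eigenvalues of $HH^*$ in $[0,t^2]$ is less than $2k$ with probability at least $1/4$. By interlacing, replacing a row changes $\mathcal N$ by at most $1$. McDiarmid's inequality gives first $\E\mathcal N\le2k+C\sqrt n$, and then $\PP(\mathcal N\ge3k)\le e^{-ck^2/n}$. This proves the proposition with $C_1=4C_2$. \qed

\section{Proof of Theorem \ref{thm:ssv}: the smallest singular value}\label{sec:ssv}

Here constants depend only on $a$ and {\bf B0}. Put
\[
\eps=m/n,\qquad\theta=a^2/16,\qquad p=m^4,\qquad T=e^{m^7},\qquad r=m^9,\qquad k=m^{17}.
\]
Let $z_l=z+lT^{-2}$ for $1\le l\le k$, and $\Xi=\diag(z_l)$. For $S\subset[n]$, write
\[
G^S(w)=(Y_{SS}-w)^{-1},\qquad D=D(S)=\Big\{j\in S:\ \sum_{i\in S}V_{ij}>\theta\Big\}.
\]

\subsection{A small family of index sets}

For $\mathbf j=(j_1,\dots,j_p)\in[n]^p$, let
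\[
J(S,\mathbf j)=\Big\{i\in S:\ \frac1p\sum_{l=1}^pV_{ij_l}\ge\frac{3\theta}{8n}\Big\}.
\]
Let $\mathcal F$ be the smallest family that contains $[n]$ and is closed under the operations $S\mapsto S\setminus J(S,\mathbf j)$ with $|J(S,\mathbf j)|\ge\theta n/2m$. At most $2m/\theta$ such operations can be performed in succession, so $|\mathcal F|\le e^{Cm^6}$. This family is deterministic.

\subsection{Four events}

We show that, with probability at least $1-e^{-m^6}$, the following four properties hold for all nonempty $S\in\mathcal F$.

\medskip\noindent{\bf(E1)} \emph{$\|Y\|\le T$.}

By Markov's inequality, this fails with probability at most $nm/T^2$.

\medskip\noindent{\bf(E2)} \emph{The resolvents $G^S(z)$ and $G^S(z_l)$ exist, and for all $i,j,l$,}
\[
\tfrac12|G^S_{ij}(z)|\le|G^S_{ij}(z_l)|\le2|G^S_{ij}(z)|.
\]

Condition on $Y$. The polynomial $\det(Y_{SS}-w)$ and those of its cofactors that are not identically zero have at most $2n^3$ roots in total. Except with probability $Cn^3T^{-2}$, the point $z$ is at distance at least $1/T$ from all these roots. Moving from $z$ to $z_l$ then changes the modulus of each linear factor by a factor in $[1-k/T,1+k/T]$. Cramer's rule gives (E2).

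\medskip\noindent{\bf(E3)} \emph{With $M_w=Y_{SS}\Pi_{S\setminus D}-w$,}
\[
\oint_{|w|=a/2}|w|^{-2|S|}\det(M_wM_w^*+n^{-2})\le T .
\]

By \eqref{second} and \eqref{ones}, the integrand has mean at most $\per(I+A)$, where
\[
A=4a^{-2}\big(V_{SS}\Pi_{S\setminus D}+n^{-2}\mathbf 1\mathbf 1^\tran\big).
\]
This matrix has entries at most $C\eps$ and column sums at most $1/2$. Hence $\tr A^l\le Cm2^{-l}$ for all $l\ge1$. Decomposing permutations into cycles gives
\[
\per(I+A)\le\exp\sum_{l\ge1}\frac{\tr A^l}l\le e^{Cm}.
\]
So (E3) fails with probability at most $e^{Cm}/T$. Second moments of the characteristic polynomial were used in a similar way, outside the spectrum, in \cite{BCG,HL}.

\medskip
The last property needs a definition. For $i\in S$, let $\mathcal R_i$ be the set of pairs $(U,Q)\in\C^{S\times k}\times\C^{k\times r}$ such that the columns $v_1,\dots,v_k$ of $U$ have norm at most $2\sqrt n$, and
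\[
\|Q\|\le T^{6k},\qquad\|\Pi_DUQ\|\le1,\qquad\sum_{j\in D}V_{ij}\|e_j^\tran UQ\|^2\ge\frac{r\theta}{4n}.
\]
This set is deterministic and compact. If it is nonempty, choose $(U^i,Q^i)\in\mathcal R_i$ minimizing
\begin{equation}\label{objective}
\max_{l\le k}\big\|\Pi_{S\setminus\{i\}}(Y_{SS}-z_l)v_l\big\| .
\end{equation}
The objective is continuous and does not involve row $i$. We may therefore take the minimizer to be a measurable function of $z$ and the other rows. Let $v_l^i$ be the columns of $U^i$, and put $g_l^i=e_i^\tran(Y_{SS}-z_l)v_l^i$.

\medskip\noindent{\bf(E4)} \emph{For every $i\in S$ with $\mathcal R_i\ne\emptyset$, we have $\max_l|g^i_l|\ge T^{-7k}$.}

Condition on $z$ and on all entries other than $\xi=(X_{ij})_{j\in D}$. View $g^i=(g^i_l)_l$ as a row vector. Then $(g^iQ^i)^\tran=A\xi+b$, where $b$ is fixed and $A$ has columns $\sqrt{V_{ij}}\,(e_j^\tran U^iQ^i)^\tran$, $j\in D$. By the definition of $\mathcal R_i$, we have $\|A\|^2\le\eps$ and $\|A\|_\HS^2\ge r\theta/4n$. Lemma \ref{lem:dist} gives $\|g^iQ^i\|\ge1/n$, except with probability $Ce^{-cm^8}$. Since $\|Q^i\|\le T^{6k}$, this implies the claim.

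\medskip
A union bound over $S\in\mathcal F$ and $i\in S$ gives the announced probability.

\subsection{Removing a set of indices}

The rest of the argument is deterministic. We set $\|G^\emptyset(z)\|=0$.

\begin{lemma}\label{lem:remove}
Assume {\rm(E1)--(E4)}, and let $S\in\mathcal F$ be nonempty. Either $\|G^S(z)\|\le T^{11k}$, or there is $S'\in\mathcal F$ with $|S'|\le|S|-\theta n/2m$ and
\[
\|G^S(z)\|\le T^{11k}\max\big(1,\|G^{S'}(z)\|\big).
\]
\end{lemma}

\begin{proof}
Write $G=G^S$, and write $Y$ for $Y_{SS}$. Let $\Gamma$ be the largest modulus of an entry of $G(z)$, attained in column $i_0$. If $\Gamma\le T^{10k}$, the first alternative holds. So assume $\Gamma>T^{10k}$, and set
\[
v_l=\Gamma^{-1}G(z_l)e_{i_0},\qquad U=(v_1,\dots,v_k).
\]
By (E2),
\begin{equation}\label{approx}
\tfrac12\le\|v_l\|\le2\sqrt n,\qquad(Y-z_l)v_l=\Gamma^{-1}e_{i_0}.
\end{equation}

\emph{Step 1: $s_k(U)\ge T^{-4k}$.} Let $x\in\C^k$ be a unit vector, and choose $l$ with $|x_l|\ge k^{-1/2}$. Let $\phi(w)=\prod_{l'\ne l}(w-z_{l'})$, so that $|\phi(z_l)|\ge T^{-2k}$. By (E1), every factor $Y-z_{l'}$ has norm at most $2T$. By \eqref{approx}, $\|\phi(Y)v_{l'}\|\le(2T)^k/\Gamma$ for $l'\ne l$. Applying the factors one at a time gives $\|\phi(Y)v_l-\phi(z_l)v_l\|\le k(2T)^k/\Gamma$. Therefore
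\[
(2T)^k\|Ux\|\ge\|\phi(Y)Ux\|\ge\frac{T^{-2k}}{2\sqrt k}-2k(2T)^kT^{-10k},
\]
which implies the claim.

\emph{Step 2: $s_r(\Pi_DU)\ge T^{-6k}$.} Suppose not. Let $U^+=(U^*U)^{-1}U^*$ and $E=YU-U\Xi$. Then $\|U^+\|\le T^{4k}$ by Step 1, and $\|E\|\le\sqrt k/\Gamma$. Put
\[
B=Y\Pi_DUU^+-EU^+ .
\]
As $UU^+$ is an orthogonal projection, $\|B\|\le T+1$. Moreover,
\[
s_r(B)\le T\cdot T^{-6k}\cdot T^{4k}+\sqrt k\,T^{-6k}\le n^{-2}.
\]
We have $(Y\Pi_{S\setminus D}+B)U=U\Xi$. So $Y\Pi_{S\setminus D}+B$ has the $k$ distinct eigenvalues $z_l$, each of modulus at least $3a/4$.

The matrix $M_w+B$ is the product of the block row $(M_w,\ n^{-1}I)$ and the block column with entries $I$ and $nB$. By Cauchy--Binet and Cauchy--Schwarz,
\[
|\det(M_w+B)|^2\le\det(M_wM_w^*+n^{-2})\det(I+n^2B^*B).
\]
Jensen's formula, concavity of the logarithm and (E3) now give
\[
k\log\tfrac32\le\oint_{|w|=a/2}\log\frac{|\det(M_w+B)|}{|w|^{|S|}}\le\tfrac12\log T+r\log(2nT)+1\le3r\log T .
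\]
This is impossible, since $k=m^{17}$ and $r\log T=m^{16}$.

\emph{Step 3: the choice of $J$.} By Step 2, there is $Q\in\C^{k\times r}$ with $\|Q\|\le T^{6k}$ such that $\Pi_DUQ$ has orthonormal columns. Then $\nu_j=\|e_j^\tran UQ\|^2/r$ defines a probability measure on $D$. For $i\in S$, put $\gamma_i=\sum_{j\in D}V_{ij}\nu_j$.

We have $\gamma_i\le\eps$, and $\sum_{i\in S}\gamma_i\ge\theta$ by the definition of $D$. Hence at least $\theta n/2m$ indices satisfy $\gamma_i\ge\theta/2n$.

Sample $j_1,\dots,j_p$ independently from $\nu$. By Hoeffding's inequality, for each $i$ the bound
\[
\Big|\frac1p\sum_lV_{ij_l}-\gamma_i\Big|\le\frac\theta{8n}
\]
fails with probability at most $2e^{-\theta^2m^2/32}<1/n$. So some $\mathbf j$ satisfies it for all $i\in S$. For this $\mathbf j$, the set $J=J(S,\mathbf j)$ has at least $\theta n/2m$ elements, and $\gamma_i\ge\theta/4n$ on $J$. In particular, $S'=S\setminus J$ belongs to $\mathcal F$, and $(U,Q)\in\mathcal R_i$ for every $i\in J$.

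\emph{Step 4: the columns of $G$ indexed by $J$ are small.} Let $i\in J$. By \eqref{approx}, the objective \eqref{objective} is at most $1/\Gamma$ at $(U,Q)$, hence also at $(U^i,Q^i)$. Choose $l$ as in (E4). Then
\[
(Y-z_l)v_l^i=g_l^ie_i+y,\qquad|g_l^i|\ge T^{-7k},\qquad\|y\|\le1/\Gamma .
\]
Apply $G(z_l)$, whose norm is at most $2n\Gamma$. We obtain $\|G(z_l)e_i\|\le4nT^{7k}$. By (E2), $\|G(z)e_i\|\le8nT^{7k}$, and so $\|G(z)_{SJ}\|\le T^{8k}$.

Finally, the columns of the identity $G(z)(Y-z)=I$ indexed by $S'$ give
\[
G(z)_{SS'}=\big(I_{SS'}-G(z)_{SJ}Y_{JS'}\big)G^{S'}(z).
\]
Thus $\|G(z)\|\le T^{8k}+(1+T^{8k+1})\|G^{S'}(z)\|$, which implies the second alternative.
\end{proof}

Starting from $S=[n]$, the second alternative can occur at most $2m/\theta$ times in succession. Therefore
\[
\log\|(Y-z)^{-1}\|\le11k(2m/\theta+1)\log T\le Cm^{25}<m^{26}.
\]
This proves Theorem \ref{thm:ssv}. \qed

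\section{Conclusion of the proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:ds}}

Take $m=\lceil\log n\rceil$ for Theorem \ref{thm:main}, and $m=\lceil n^{\eta/250}\rceil$ for Theorem \ref{thm:ds}. Apply Theorem \ref{thm:ssv} to a sequence of annuli exhausting $\C\setminus\{0\}$. By Fubini and Borel--Cantelli, for almost every $z$,
\begin{equation}\label{ssv}
s_n(Y_n-z)>e^{-m^{26}}\quad\text{for all large $n$, almost surely.}
\end{equation}
Fix such a $z$. Let $t$ be as in Proposition \ref{prop:reg}, and write $\lambda_l=\lambda_l(HH^*)$. We claim that almost surely
\begin{equation}\label{gap}
f_t-f_0=\sum_l\log(1+t^2/\lambda_l)=o(n).
\end{equation}

In the setting of Theorem \ref{thm:ds}, \eqref{ssv} bounds this sum by $1$.

In the setting of Theorem \ref{thm:main}, take $K=\max(4,n\max V_{ij})=o(\log n)$ and $t^2=\eps=K/n=1/W$. By \eqref{ssv}, the terms with $l<3\lceil n^{3/4}\rceil$ contribute $O(n^{3/4}m^{26})=o(n)$. For the other terms, apply Proposition \ref{prop:wegner} with $k=\min(\lfloor l/3\rfloor,\lfloor W\rfloor)\ge\min(l,W)/4$. By Borel--Cantelli, almost surely for large $n$ and all these $l$,
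\[
\frac{t^2}{\lambda_l}\le\Big(\frac{\chi W}{\min(l,W)}\Big)^{C_1K},\qquad\text{where }\chi=8\eps^{1/(C_1K)} .
\]
Since $K=o(\log n)$, we have $\chi\to0$. Each term with $l>W$ is eventually at most $\chi$. For $l\le W$, use $\log(1+y^{C_1K})\le C_1K\sqrt y$. These terms add up to at most $2C_1KW\sqrt\chi=2C_1n\sqrt\chi$. This proves \eqref{gap}.

Proposition \ref{prop:reg} and \eqref{gap} give $f_0\ge\log Z(0)-o(n)$ almost surely. By \eqref{second} and Markov's inequality, $f_0\le\log Z(0)+\sqrt n$ for large $n$, almost surely. Proposition \ref{prop:per} and Fubini's theorem now show that, almost surely,
\begin{equation}\label{pot}
\mathcal L_{\mu_n^Y}(z)-\mathcal L_{\mu_n}(z)=\frac{f_0-\Psi_V(|z|^2)}{2n}\longrightarrow0\qquad\text{for almost every }z.
\end{equation}

It remains to integrate in $z$. Taking $q=\mathbf 1$ in \eqref{Psi} gives
\[
\int\log^+|w|\,d\mu_n=\frac{\Psi_V(1)}{2n}\le\frac12\log(1+C_0),
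\]
so $(\mu_n)$ is tight. Similarly, Jensen's formula gives
\[
\int\log^+|w|\,d\mu_n^Y\le\frac1{2n}\log\oint_{|w|=1}|\det(Y-w)|^2 .
\]
The last average has mean $\per(I+V)\le(1+C_0)^n$. By Markov's inequality and Borel--Cantelli, the left side is almost surely bounded in $n$.

Let $R\ge1$, and split each of the two potentials at $|w|=2R$. On the disk $\{|z|\le R\}$, the inner part is bounded in $L^2$, and the outer part is bounded pointwise by the preceding estimates. The differences in \eqref{pot} are thus uniformly integrable on disks, so they tend to zero in $L^1_{\rm loc}$. For $\psi\in C_c^\infty(\C)$ we have $\int\psi\,d\mu=(2\pi)^{-1}\int\Delta\psi\,\mathcal L_\mu$. By density of $C_c^\infty(\C)$ in $C_c(\C)$, we conclude that $\mu_n^Y\sim\mu_n$ almost surely. For doubly stochastic profiles, $\mu_n=\mu_{\rm circ}$ by Proposition \ref{prop:mu}(3). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

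Put $d=\lfloor\frac c2\log n\rfloor$ and $W=2\lfloor n/2d\rfloor$. Choose disjoint sets $I_1,\dots,I_d\subset[n]$ of size $W$, leaving fewer than $2d$ indices unused. Let $V_{ij}=1/W$ on each $I_l\times I_{l+1}$ with $l<d$. On $I_d\times I_1$, let $V$ be block diagonal, with $W/2$ blocks of size $2\times2$ whose entries equal $1/W$. All other entries of $V$ are zero. The row and column sums are at most $1$, and $1/W\le c\log n/n$ for large $n$.

Let $\rho=(2/W)^{1/d}$, so that $\rho\to e^{-2/c}$. Take $q_i=\rho^{-l}$ for $i\in I_l$. On the union of the $I_l$, the matrix $(q_iV_{ij}/q_j)$ is $\rho$ times a doubly stochastic matrix. By Proposition \ref{prop:mu}, $\mu_n$ converges to the uniform law on the disk of radius $e^{-1/c}$.

Each $2\times2$ block of $Y_{I_dI_1}$ has four equal entries, and is then singular, with probability at least $\alpha^4$. Let $N$ be the number of singular blocks. By Hoeffding's inequality and Borel--Cantelli, $\liminf N/W\ge\alpha^4/2$ almost surely.

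The matrix $Y^d$ is block diagonal along the $I_l$, and each block is a product containing the factor $Y_{I_dI_1}$. So the rank of $Y^d$ is at most $d(W-N)$. Hence zero is an eigenvalue of $Y$ with algebraic multiplicity at least $dN$. Since $dW/n\to1$, the theorem follows. \qed

\appendix
\section{Remaining proofs}

\subsection{Proof of Lemma \ref{lem:bregman}}\label{app:bregman}

We have
\[
\per\big(uI+p\diag(x_j)\big)=\sum_{I\subset[n]}u^{n-|I|}\per(p_{II})\prod_{i\in I}x_i .
\]
For $I\subset[n]$ and $i\in[n]$, put $m_i(I)=\sum_{j\in I}p_{ij}$. Then $\sum_{i=1}^nm_i(I)\le|I|$.

Fix $I$ with $\per(p_{II})>0$, and write $m_i=m_i(I)$. We first follow Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}. Draw a permutation $\pi$ of $I$ with probability proportional to $\prod_ip_{i\pi(i)}$. Independently, draw uniform marks $t_i\in[0,1]$, and set
\[
a_i=\sum_{l\in I:\,t_l\le t_i}p_{i\pi(l)}.
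\]
For fixed marks, let the rows act in decreasing order of their marks, each choosing an unused column with probability proportional to $p$. This procedure produces $\pi$ with probability $\prod_i(p_{i\pi(i)}/a_i)$. Hence $\E[\per(p_{II})/\prod_ia_i]\le1$, and Jensen's inequality gives $\log\per(p_{II})\le\sum_i\E\log a_i$.

Given $\pi$ and $t_i$, the mean of $a_i$ is at most $\theta^4+t_im_i\le(t_i+\theta)(m_i+\theta)$. Also $\int_0^1\log(t+\theta)\,dt\le-1+C\sqrt\theta$. A second use of Jensen's inequality gives
\begin{equation}\label{breg}
\per(p_{II})\le e^{Cn\sqrt\theta}\prod_{i\in I}(m_i+\theta)\prod_{i=1}^ne^{-m_i}.
\end{equation}

Next, form $I'\subset I$ by keeping each element independently with probability $\theta$, and put $\hat m_i=m_i(I')/\theta$. This variable has mean $m_i$ and variance at most $\theta^3m_i$. Hence $\E\sum_i|\hat m_i-m_i|\le n\theta^{3/2}$. By Markov's inequality, some $I'$ satisfies both
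\[
|I'|\le3\theta n\qquad\text{and}\qquad\sum_i|\hat m_i-m_i|\le3n\theta^{3/2}.
\]
The function $\log(\cdot+\theta)$ is $\theta^{-1}$-Lipschitz on $[0,\infty)$. So \eqref{breg} holds with $\hat m_i$ in place of $m_i$, after increasing $C$.

There are at most $e^{Cn\sqrt\theta}$ subsets $I'$ of $[n]$ with $|I'|\le3\theta n$, and $\hat m$ depends only on $I'$. For each of them, the sum of the resulting bounds over all $I$ is
\[
e^{Cn\sqrt\theta}\prod_{i=1}^n\big(u+x_i(\hat m_i+\theta)\big)e^{-\hat m_i}\le e^{Cn\sqrt\theta}\prod_{i=1}^ne^{\theta+\ell_u(x_i)},
\]
by \eqref{ell}. This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:dist}}\label{app:dist}

By scaling, we may take $\eps=1$. Put $h=\|A\|_\HS$, which we may assume to be large. Let $\xi'$ be an independent copy of $\xi$. Then
\[
\PP(\|A\xi+b\|<ch)^2\le\PP(\|A(\xi-\xi')\|<2ch).
\]
The vector $\xi-\xi'$ has the law of $(\varepsilon_jd_j)_j$, where $d_j=\xi_j-\xi_j'$ and the $\varepsilon_j$ are independent uniform signs.

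Since $\E|d_j|^2=2$, assumption {\bf B0} gives $c_0>0$ such that $\PP(c_0\le|d_j|\le1/c_0)\ge c_0$ for all $j$. Let $\mathcal I$ be the set of $j$ for which this event occurs. The columns $A_j$ have norm at most $1$. By Chernoff's bound, $\sum_{j\in\mathcal I}\|A_j\|^2\ge c_0h^2/2$, except with probability $e^{-c_0h^2/8}$.

Condition on such a vector $(d_j)$ and on the signs outside $\mathcal I$. As a function of the remaining signs, $\|\sum_j\varepsilon_jd_jA_j\|$ is convex and $c_0^{-1}$-Lipschitz. Its mean square is at least $c_0^3h^2/2$. Talagrand's inequality \cite{Tal} states that a convex $1$-Lipschitz function of independent uniform signs deviates from its median by more than $x$ with probability at most $4e^{-x^2/16}$. The median of our function is therefore within $O(1/c_0)$ of its root mean square. So the function exceeds half of its root mean square, except with probability $Ce^{-ch^2}$. Choosing $c$ small completes the proof. \qed

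\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H os and T.~Kr\"uger. Local inhomogeneous circular law. \emph{Ann. Appl. Probab.}, 28:148--203, 2018.

\bibitem{BC} C.~Bordenave and D.~Chafa\"\i. Around the circular law. \emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem{BCG} C.~Bordenave, D.~Chafa\"\i\ and D.~Garc\'\i a-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem{Cook} N.~Cook. Lower bounds for the smallest singular value of structured random matrices. \emph{Ann. Probab.}, 46, 2018.

\bibitem{CHNR} N.~Cook, W.~Hachem, J.~Najim and D.~Renfrew. Non-Hermitian random matrices with a variance profile (I): deterministic equivalents and limiting ESDs. \emph{Electron. J. Probab.}, 23, no.~110, 2018. arXiv:1612.04428.

\bibitem{Gur} L.~Gurvits. Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation. arXiv:1106.2844.

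\bibitem{GS} L.~Gurvits and A.~Samorodnitsky. Bounds on the permanent and some applications. In \emph{Proc. 55th IEEE Symposium on Foundations of Computer Science}, 2014.

\bibitem{HL} W.~Hachem and M.~Louvaris. On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile. arXiv:2501.03657.

\bibitem{Han1} Y.~Han. The circular law for random band matrices with arbitrary doubly stochastic variance profiles. arXiv:2410.16457.

\bibitem{Han2} Y.~Han. The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law. arXiv:2609.01295.

\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

\bibitem{JJLO} V.~Jain, I.~Jana, K.~Luh and S.~O'Rourke. Circular law for random block band matrices with genuinely sublinear bandwidth. \emph{J. Math. Phys.}, 62, 2021.

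\bibitem{JS} V.~Jain and S.~Silwal. A note on the universality of ESDs of inhomogeneous random matrices. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 18:1047--1059, 2021.

\bibitem{Kar} V.~Kargin. Fuglede--Kadison determinants of shifted matrix semicircles. arXiv:2610.15180.

\bibitem{Rad} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.

\bibitem{TV} T.~Tao and V.~Vu, with an appendix by M.~Krishnapur. Random matrices: universality of ESDs and the circular law. \emph{Ann. Probab.}, 38:2023--2065, 2010.

\bibitem{Tik} K.~Tikhomirov. On pseudospectrum of inhomogeneous non-Hermitian random matrices. arXiv:2307.08211.

\end{thebibliography}

\end{document}
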